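\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{question}{Question}

\title{Dimension and identifiability of polynomial\\ and piecewise linear signature varieties}
\author{Claude}
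\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signature of a path is a sequence of tensors, and a central problem is to decide how much of the path can be read from just one of them. Am\'endola, Friz and Sturmfels conjectured that, for polynomial paths of degree $m$ and for piecewise linear paths with $m$ steps, the signature variety has the dimension predicted by counting parameters.

We prove this conjecture for both families, for every order $k\ge4$ and every $m$, when the dimension of the ambient space is large in terms of $k$. This gives the exact value of $m$ at which these varieties fill the universal variety. Below that value, with at most one exception, we also prove that a general path is determined by its $k$-th signature up to a root of unity.
\end{abstract}

\section{Introduction}

A path $X\colon[0,1]\to\R^d$ records the evolution of $d$ quantities in time. If $X$ is piecewise smooth, its \emph{$k$-th signature} is the tensor
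\[
\sigma^{(k)}(X)=\int_{0<t_1<\dots<t_k<1}\dot X(t_1)\otimes\dots\otimes\dot X(t_k)\,dt_1\dots dt_k .
\]
By a theorem of Chen \cite{Chen}, these tensors together essentially determine the path. In practice only finitely many of them are available. One then restricts to a finite dimensional class of paths, and asks how large the class can be before the signature starts to lose information.

In \cite{AFS}, Am\'endola, Friz and Sturmfels turned this into a question of algebraic geometry. They introduced the projective varieties $\PP_{d,k,m}$ and $\LL_{d,k,m}$, parametrized by the $k$-th signatures of polynomial paths of degree at most $m$ and of piecewise linear paths with $m$ steps. Both families depend on $md$ parameters. Both varieties lie in the \emph{universal variety} $\U_{d,k}$ of all $k$-th signatures, whose dimension is $\lambda_{d,k}-1$. Here $\lambda_{d,k}$ is the number of Lyndon words of length at most $k$ in $d$ letters. For $k\ge3$, \cite[Conjecture 6.10]{AFS} predicts that these two bounds determine the dimension. The same section of \cite{AFS} also proposes that a general path can be identified from its signature when $md<\lambda_{d,k}$. Our main result is the following.

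\begin{theorem}\label{thm:main}
For every $k\ge4$ there is $d_0(k)$ such that, for every $d\ge d_0(k)$ and every $m\ge1$,
\[
\dim\PP_{d,k,m}=\dim\LL_{d,k,m}=\min\{md,\lambda_{d,k}\}-1 .
\]
If moreover $md+d-1\le\lambda_{d,k}$, then the parametrizations $\p^{md-1}\dashrightarrow\PP_{d,k,m}$ and $\p^{md-1}\dashrightarrow\LL_{d,k,m}$ are birational.
\end{theorem}

In particular, for such $d$ each of the two varieties equals $\U_{d,k}$ if and only if $m\ge\lambda_{d,k}/d$. The birationality statement misses at most one value of $m$ with $md<\lambda_{d,k}$. It misses none when $d$ divides $\lambda_{d,k}$, for instance when $d$ is coprime to $k!$. We do not settle the conjectures for $k=3$ or for small $d$, and we make no attempt to optimize $d_0(k)$.

Supporting evidence for the conjectures was given in \cite{AFS}. Pfeffer, Seigal and Sturmfels \cite{PSS} studied recovery from the third signature when $m\le d$, and proved it for piecewise linear paths; see \cite{Schmitz} for an algorithm. The threshold in Theorem~\ref{thm:main} is instead of order $d^{k-1}/k$. The linear span of $\LL_{d,k,m}$ is described in \cite{LP}, and dimensions for splines are computed in examples in \cite{ALS}. Our starting point is the work of Colmenarejo, Galuppi and Micha{\l}ek \cite[Section 3.2]{CGM}, who studied defectivity for axis-parallel paths. They showed that a suitable axis-parallel shape fills $\U_{d,k}$ without wasting parameters, and that defectivity is inherited under concatenation. The second observation reappears in Lemma~\ref{lem:direct}.

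In Section~\ref{sec:poly} we deal with polynomial paths:
\begin{itemize}
\item We use the syzygies of the velocity to reduce the exact problem in degree $m$ to an approximate problem in lower degree -- Proposition~\ref{prop:reduction}.
\item We solve the approximate problem by a toric degeneration of the coefficients -- Proposition~\ref{prop:span}.
\end{itemize}
In Section~\ref{sec:pl} we deal with piecewise linear paths:
\begin{itemize}
\item We prove that, at suitable paths with many straight vertices, the signature can only be kept fixed by sliding those vertices -- Lemma~\ref{lem:direct}.
\item We show that bending the path at these vertices restores the lost dimensions, until the whole space is filled -- Proposition~\ref{prop:rado}.
\end{itemize}
Both arguments rest on one statement about sums of subspaces of the free Lie algebra, Theorem~\ref{thm:chain}. We begin with the background needed to state it.

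\subsection{The free Lie algebra}

\begin{notation}
We fix $k\ge4$ and set $\eps=1/(2\cdot k!)$. The dimension $d$ is always sufficiently large in terms of $k$. Asymptotic notation refers to $d\to\infty$, and implied constants depend only on $k$. We write $\lambda=\lambda_{d,k}$ and $m_0=\lfloor\lambda/d\rfloor$. The symbol $j$ stands for either $k-1$ or $k$, and $r=j-1\ge2$.
\end{notation}

Let $V=\C^d$, and let $L_i=L_i(V)\subset V^{\otimes i}$ be the degree $i$ part of the free Lie algebra on $V$; we refer to \cite{Reu} for its basic properties. We have $\dim L_i\sim d^i/i$. The free nilpotent Lie algebra of step $i$ is $\g_i=L_1\oplus\dots\oplus L_i$. We set $\g=\g_k$, so that $\dim\g=\lambda$ and $m_0\sim d^{k-1}/k$. The tensor algebra acts on these Lie algebras by
\[
(v_1\cdots v_i)\cdot\xi=[v_1,[v_2,\dots,[v_i,\xi]\dots]].
\]
For $g$ in the group $\exp\g$, this is the adjoint action $g\cdot\xi=g\xi g^{-1}$. We denote by $g^{[i]}$ the degree $i$ part of $g$. Every basis of $V$ defines a multigrading. By \emph{submodule} we mean $\GL(V)$-submodule.

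\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $W,W'\subset V$ and $W\cap W'=0$, then the action $W^{\otimes a}\otimes L_b(W')\to L_{a+b}$ is injective.
\item Every nonzero submodule of $L_j$ has dimension larger than $2\eps\dim L_j$, and $L_j$ has length at most $j!$.
\item Let $J\subsetneq L_j$ be a submodule. If $v_1,\dots,v_r,z$ are linearly independent, then $(v_1\cdots v_r)\cdot z\notin J$. If $W\cap W'=0$, $Q\subset W^{\otimes r}$ and $0\ne z\in W'$, then the dimension of $Q\cdot W'$ modulo $J$ is $\dim W'$ times the dimension of $Q\cdot z$ modulo $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The component of $q\cdot\xi$ in $W^{\otimes a}\otimes W'^{\otimes b}$ is $q\otimes\xi$, which proves (1). By Schur--Weyl duality, every irreducible summand of $V^{\otimes j}$ meets each of the $\binom dj$ multilinear weight spaces, and these have dimension $j!$. Since $\binom dj/\dim L_j\to1/(j-1)!>2\eps$, we get (2). For (3), the brackets of linearly independent vectors form one orbit, which spans $L_j$. The last claim holds because $J$ is multigraded and stable under permutations of a basis.
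\end{proof}

\subsection{The signature map and its differential}

We allow complex paths, starting at the origin. Let $u=\dot X$, and let $g(t)\in\exp\g$ be the signature of $X|_{[0,t]}$, truncated at order $k$. It solves $\dot g=gu$ with $g(0)=1$. For either of our two families, the assignment $X\mapsto g(1)$ is a polynomial map
\[
\Phi\colon V^m\to\exp\g .
\]
If we vary $u$ in a direction $w$, then $g(1)$ varies by $\big(\int_0^1g(t)\cdot w(t)\,dt\big)g(1)$. After a right translation, the image of the differential of $\Phi$ is therefore
\begin{equation}\label{eq:U}
U=\Big\{\int_0^1g(t)\cdot w(t)\,dt\Big\}\subset\g,
\end{equation}
where $w$ ranges over the velocities of the paths in the family.

Let $\sigma_I$ be the entry of the signature indexed by a word $I$. By the shuffle identity, $\sigma_1^k=k!\,\sigma_{1\dots1}$, and $\sigma_1^{k-|I|}\sigma_I$ is a linear function of $\sigma^{(k)}$ whenever $|I|\le k$. Hence, if $\sigma_1\neq0$, then $\sigma^{(k)}(X)$ determines $\Phi(X)$ up to multiplying $X$ by a $k$-th root of unity; compare \cite[Theorem 6.1]{AFS}. To prove Theorem~\ref{thm:main} it is thus enough to show that $\dim U=\min\{md,\lambda\}$ for a general path, and that $\Phi$ is generically injective when $md+d-1\le\lambda$.

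\subsection{Chains of subspaces}

Our degenerations produce long sums of small subspaces of $L_j$, in which only neighbouring summands have parameters in common. These parameters are independently chosen general vectors of $V$, which we call \emph{letters}. Any $d$ of them are linearly independent.

\begin{definition}\label{def:chain}
Let $Y_1,\dots,Y_n$ be sets of letters, let $A_i\subset L_j$ be a subspace depending rationally and $\GL(V)$-equivariantly on $Y_i$, and let $\delta_1,\dots,\delta_n$ be integers. For $i\le0$ put $Y_i=\emptyset$ and $A_i=0$. Let
\[
I_i=\ker\big(L_j(V)\to L_j(V/\langle Y_i\cap Y_{i+1}\rangle)\big).
\]
Complete $Y_{i-2}\cup Y_{i-1}\cup Y_i$ to a basis of $V$. Let $\rho_i$ be the projection of $L_j$ onto the multidegrees that have total degree at most one in the basis vectors outside $Y_i$. These data form a \emph{chain} if the following conditions hold for every $i$.
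\begin{enumerate}
\item[(C1)] $|Y_i|=O(1)$, $Y_i\cap Y_l=\emptyset$ for $|i-l|\ge2$, and $A_i\subset\langle Y_i\rangle^{\otimes r}\cdot V$.
\item[(C2)] $\dim A_i-\dim(A_i\cap\rho_iA_{i-1})\ge\delta_i$.
\item[(C3)] For every submodule $J\subsetneq L_j$, the image of $A_i$ in $L_j/(J+I_{i-1})$ has dimension at least $(1-\eps)\delta_i$.
\end{enumerate}
\end{definition}

Each condition involves a bounded number of letters, so it can be checked with the multigrading. Nevertheless, these conditions control the whole sum.

\begin{theorem}\label{thm:chain}
There is a constant $\kappa$, depending only on $k$ and on the bound in (C1), such that every chain with $\sum\delta_i\ge(1-\eps)\dim L_j$ satisfies
\[
\dim(A_1+\dots+A_n)\ge\min\Big\{\sum_{i=1}^n\delta_i,\ \dim L_j-\kappa d^2\Big\}.
\]
\end{theorem}

The model for this statement is the stationarity lemma of Blomenhofer and Casarotti \cite{BC}, which builds on ideas of {\AA}dlandsvik \cite{Adl} and Nenashev \cite{Nen}; see also \cite{BC2}. That lemma concerns independent members of one family of subspaces of an irreducible module. Here the module is reducible, and the summands are correlated and may all belong to different families. We postpone the proof to Appendix~\ref{app}.

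\section{Polynomial paths}\label{sec:poly}

Polynomial paths are not closed under concatenation, so we cannot build them one step at a time. Instead, we shrink the time interval to a point. The integrals in \eqref{eq:U} then become derivatives, whose orders are governed by the syzygies of the velocity.

\subsection{Preliminaries}

Let $u\in V[t]$ be general of degree $D-1$, and set $e=\lceil(D-1)/(d-1)\rceil$. By the Hilbert--Burch theorem \cite[Chapter 3]{Eis}, the module $\{s\in V^*[t]\mid s(u)=0\}$ has a basis $s=(s_1,\dots,s_{d-1})$ whose degrees $e_a$ satisfy
\[
\sum_ae_a=D-1,\qquad u=s_1\wedge\dots\wedge s_{d-1},\qquad \deg\sum_ah_as_a=\max_a(\deg h_a+e_a).
\]
Here we identify $\bigwedge^{d-1}V^*$ with $V$. Moreover $e_a\in\{e-1,e\}$. Indeed, this condition is open, and it holds when the coordinates of $u$ are monomials whose exponents are spread as evenly as possible from $0$ to $D-1$. We may therefore assume that $s$ is a general tuple of these degrees.

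Write $g(t)=\sum_\nu G_\nu t^\nu$. Only tensors of degree at most $k-1$ act on $V\subset\g$, so we discard the others. We define
\[
S(u)=\sum_\nu G_\nu\cdot V\subset\g .
\]
For $\alpha\in\g^*$, let $F\in V^*[t]$ be given by $F(t)(w)=\alpha(g(t)\cdot w)$. Then $\dot F(w)=\alpha(g\cdot[u,w])$, so $\dot F(u)=0$ and
\begin{equation}\label{eq:h}
\dot F=\sum_ah_as_a,\qquad\deg h_a<(k-1)D-e_a .
\end{equation}
For a vector $\mathbf n=(n_1,\dots,n_{d-1})$ of nonnegative integers, we get a linear map
\[
\ev_{s,\mathbf n}\colon\g^*\to V^*\oplus\bigoplus_a\C[t]/(t^{n_a}),\qquad\alpha\mapsto(F(0),h_1,\dots,h_{d-1}).
\]
If we allow the $h_a$ to be power series, this map makes sense for every tuple $s$ such that the $s_a(0)$ are linearly independent. Its rank is lower semicontinuous in $s$.

\begin{definition}
We say that $u$ is \emph{$n$-regular} if $\dim(G_0\cdot V+\dots+G_n\cdot V)\ge d+n(d-1)$. For general $u$, this means that $\ev_{s,(n,\dots,n)}$ is surjective.
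\end{definition}

Being $n$-regular is an open condition, and so is $S(u)=\g$. Hence both conditions, if true for a general $u$, remain true for a general $u$ of higher degree. We set
\[
\Delta(D)=d+(k-1)D(d-1)-(D-1).
\]

\begin{lemma}\label{lem:wronski}
Let $u$ be general of degree $D-1$, and let $\beta\ge0$ be an integer.
\begin{enumerate}
\item If $\dim S(u)\ge\Delta(D)-\beta$, then $u$ is $n$-regular for $0\le n\le(k-1)D-e-\beta$.
\item Suppose that $S(u)=\g$ and that $\ev_{s,\mathbf n}$ is surjective but not injective. Then it is still surjective after a suitable $n_a$ is increased by one.
\end{enumerate}
\end{lemma}
These are the usual properties of the controllability indices of a linear system \cite{Bru}; see \cite{ABR} for the corresponding flag of a horizontal curve.
\begin{proof}
Replacing $s(t)$ with $s(t_0+t)$ replaces $g(t)$ with $g(t_0)^{-1}g(t_0+t)$. Since $s$ is general, all the ranks in the statement stay the same if we take Taylor expansions at a point $t_0$ close to $0$.

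(1) The map $\alpha\mapsto(F(0),h_1,\dots,h_{d-1})$ has rank $\dim S(u)$. By \eqref{eq:h}, it takes values in a space of dimension $\Delta(D)$. So the cokernel of $\ev_{s,(n,\dots,n)}$ has dimension at most $\beta$ for $n=(k-1)D-e$. The spaces $\mathcal F_n(t)=\sum_{i\le n}\partial_t^ig(t)\cdot V$ have constant dimension near $0$, and differentiation induces surjections $\mathcal F_n/\mathcal F_{n-1}\to\mathcal F_{n+1}/\mathcal F_n$. Hence the dimension of the cokernel is a convex function of $n$, which vanishes at $n=0$. Once it is positive, it grows by at least one at each step. The claim follows.

(2) Suppose not. Then, near $t=0$, each derivative $\partial_t^{n_a}h_a$ is a linear combination of the coordinates of $F$ and of the $\partial_t^ih_b$ with $i<n_b$. The coefficients are regular functions of $t$ that do not depend on $\alpha$. Together with \eqref{eq:h}, this is a system of linear differential equations with initial data given by $\ev_{s,\mathbf n}(\alpha)$. If these data vanish, then $F=0$, so $\alpha$ annihilates $S(u)=\g$. Thus $\ev_{s,\mathbf n}$ is injective, a contradiction.
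\end{proof}

The next result is the source of exactness. Raising the degree from $D$ to $m$ allows us to distribute $m-D$ additional derivatives among the $h_a$ in any way we like.

\begin{proposition}\label{prop:reduction}
Let $D\le m$. Suppose that a general $u$ of degree $D-1$ is $(m+e)$-regular, and that either $D=m$ or $S(u)=\g$. Then a general polynomial path of degree $m$ satisfies
\[
\dim U=\min\{md,\lambda\}\qquad\text{and}\qquad\dim(U+V)\ge\min\{md+d-1,\lambda\}.
\]
\end{proposition}
\begin{proof}
Let $m'=m-1$ for the first claim and $m'=m$ for the second. In both cases we have to prove the lower bound
\[
R=\min\{d+(d-1)m'+m-1,\ \lambda\}.
\]
By regularity, $\ev_{s,\mathbf n}$ is surjective for $n_a=m'+e_a$. If $D<m$, we apply Lemma~\ref{lem:wronski}(2) up to $m-D$ times. In any case we find integers $e'_a\ge e_a$ with $\sum e'_a\le m-1$ such that $\ev_{s,\mathbf n}$ has rank $R$ for $n_a=m'+e'_a$. Fix this $\mathbf n$.

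Let $s'$ be a general tuple of degrees $e'_a$. By semicontinuity, $\ev_{s',\mathbf n}$ has rank at least $R$. The velocity $u'=s'_1\wedge\dots\wedge s'_{d-1}$ has degree at most $m-1$, and on $\p^1$ we have the exact sequence
\[
0\to\OO\big(-\textstyle\sum e'_a\big)\xrightarrow{u'}V\otimes\OO\xrightarrow{s'}\bigoplus_a\OO(e'_a)\to0 .
\]
After twisting by $m'-1$, the first term has degree at least $-1$, so its $H^1$ vanishes. Hence $y\mapsto(s'_a(y))_a$ maps $V[t]_{<m'}$ onto $\bigoplus_a\C[t]_{<n_a}$.

Consider the path with velocity $u'$ on the interval $[0,T]$. Up to rescaling time, it is a polynomial path of degree at most $m$. Suppose that $\alpha$ annihilates its space $U$, or $U+V$ in the second case. Then
\[
\int_0^TF(w)\,dt=0\qquad\text{for every }w\in V[t]_{<m},
\]
and in the second case also $F(0)=0$. Put $\omega=t(T-t)$ in the first case and $\omega=T-t$ in the second. We take $w=\partial_t(\omega y)$ with $y\in V[t]_{<m'}$ and integrate by parts. Writing $\dot F=\sum h_as'_a$, we obtain
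\[
\int_0^T\omega\,h_a\,t^i\,dt=0\qquad\text{for every }a\text{ and every }i<n_a .
\]
Thus $h_a(Tt)$ is orthogonal to $\C[t]_{<n_a}$ with respect to a fixed positive weight on $(0,1)$. The Gram matrix of this weight is invertible. Therefore, if $\alpha$ stays bounded, the first $n_a$ coefficients of $h_a(Tt)$ are bounded by a constant times $T^{n_a}$, and the first $n_a$ coefficients of $h_a(t)$ tend to $0$ with $T$. Taking $w$ constant shows that $F(0)$ tends to $0$ as well.

It follows that, as $T\to0$, every limit of the annihilators lies in $\ker\ev_{s',\mathbf n}$. So they have codimension at least $R$ for small $T$, as required.
\end{proof}

\subsection{A degeneration of the coefficients}

We now estimate $\dim S(u)$. Write $X(t)=\sum_{i=1}^Dx_it^i$, with letters $x_i$. Then $g^{[r]}(t)=\sum_\nu q_\nu t^\nu$, where
\[
q_\nu=\sum_{i_1+\dots+i_r=\nu}\gamma(i_1,\dots,i_r)\,x_{i_1}\cdots x_{i_r},\qquad
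\gamma(i_1,\dots,i_r)=\prod_{h=1}^r\frac{i_h}{i_1+\dots+i_h}.
\]
For $1\le a\le b$, let $q_\nu^{a,b}$ be the part of $q_\nu$ that involves only $x_a,\dots,x_b$. It is nonzero exactly for $ra\le\nu\le rb$. We set
\[
A(a,b)=\sum_\nu q^{a,b}_\nu\cdot V\subset L_j .
\]

\begin{lemma}\label{lem:local}
Let $a\le b\le b'$, and suppose that $x_a,\dots,x_{b'}$ are part of a basis of $V$. Let $\rho$ be the projection onto the multidegrees of total degree at most one outside $\{x_b,\dots,x_{b'}\}$. Then
\begin{enumerate}
\item $\dim A(a,b)=d-1+(b-a)\big(r(d-1)-1\big)$;
\item $A(b,b')\cap\rho A(a,b)=x_b^r\cdot V$, which has dimension $d-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a multiset of $j$ indices with sum $\mu$, in which $i$ has multiplicity $n_i$. For $i\in M$, let $\xi_{M,i}$ be the component of multidegree $M$ of $i(\mu-i)\,q_{\mu-i}\cdot x_i$. We claim that, summing over the distinct elements of $M$,
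\begin{equation}\label{eq:claim}
\sum_ic_i\,\xi_{M,i}=0\quad\Longleftrightarrow\quad\text{all the $c_i$ are equal}.
\end{equation}
Since $\dot g=gu$, the sum is the component of multidegree $M$ of
\[
g^{[r-1]}(1)\cdot\Big[\sum_llx_l,\ \sum_ic_i\,ix_i\Big].
\]
So it vanishes if the $c_i$ are equal. For the converse, we symmetrize the first $r$ tensor factors. This sends $(v_1\cdots v_{r-1})\cdot[v,w]$ to $v_1\cdots v_{r-1}(v\otimes w-w\otimes v)\in S^rV\otimes V$. Hence it sends the displayed element to
\[
\frac{(\sum_lx_l)^{r-1}}{(r-1)!}\sum_{l,i}il\,(c_i-c_l)\,x_l\otimes x_i .
\]
In multidegree $M$, the coefficient of the monomial ending with $x_i$ is a nonzero multiple of $\sum_ln_ll\,(c_i-c_l)$. If all of these vanish, every $c_i$ equals the same weighted mean. This proves \eqref{eq:claim}.

(1) Applying the tensors $q^{a,b}_\nu$ to the basis of $V$ gives $(r(b-a)+1)d$ generators. By Lemma~\ref{lem:basic}(1), their relations only involve the $q^{a,b}_\nu\cdot x_i$ with $a\le i\le b$. The relations are graded by $\mu=\nu+i\in[ja,jb]$. By \eqref{eq:claim}, those of degree $\mu$ correspond to the functions $i\mapsto c_i$ that are constant on every multiset of $j$ elements of $[a,b]$ with sum $\mu$. Any such multiset can be turned into the most balanced one by moves that replace a pair $(i,l)$, where $i+2\le l$, with $(i+1,l-1)$. Each move leaves $j-2\ge1$ elements untouched. So there is exactly one relation for each $\mu$, and $j(b-a)+1$ in total. This gives the formula.

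(2) The inclusion of $x_b^r\cdot V$ is clear. Take an element of the intersection. As it lies in $\rho A(a,b)$, its part not involving $x_a,\dots,x_{b-1}$ lies in $x_b^r\cdot V$. Its other components have multidegree $M=\{i,b,\dots,b,l\}$, with $i<b\le l$. As it lies in $A(b,b')$, such a component is a multiple of $\xi_{M,i}$. For $l=b$, it belongs to $x_b^r\cdot V$. For $l>b$, it is also a multiple of $\xi_{M,l}$, because it comes from $A(a,b)$. Since $r\ge2$, we have $b\in M$, so these two vectors are linearly independent by \eqref{eq:claim}. Hence the component vanishes.
\end{proof}

\begin{lemma}\label{lem:spread}
There is a constant $B=B(k)$ with the following property. If $x_a,\dots,x_b,z$ are linearly independent and $J\subsetneq L_j$ is a submodule, then $q_\nu^{a,b}\cdot z\in J$ for at most $B$ integers $\nu\in[ra,rb]$.
\end{lemma}
\begin{proof}
Take linearly independent vectors $v_1,\dots,v_r,z$. By Lemma~\ref{lem:basic}(3), there is a linear form vanishing on $J$ whose values $\beta_\pi$ on the brackets $(v_{\pi(1)}\cdots v_{\pi(r)})\cdot z$, for $\pi\in S_r$, are not all zero. Consider the rational function
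\[
\Gamma(i_1,\dots,i_r)=\sum_\pi\beta_\pi\,\gamma(i_{\pi(1)},\dots,i_{\pi(r)}).
\]
Since $J$ is a submodule, we have $q^{a,b}_\nu\cdot z\notin J$ as soon as $\Gamma\ne0$ at some distinct integers $i_1,\dots,i_r\in[a,b]$ with sum $\nu$.

The number $\gamma(i_{\pi(1)},\dots,i_{\pi(r)})$ is the integral of $\prod_hi_ht_h^{i_h-1}$ over the simplex $0<t_{\pi(1)}<\dots<t_{\pi(r)}<1$. These simplices are disjoint. So, up to nonzero factors, the values of $\Gamma$ are the moments of a nonzero step function, and $\Gamma\neq0$. Multiply $\Gamma$ by all the nonempty partial sums $\sum_{h\in H}i_h$ and by $\prod_{h<h'}(i_h-i_{h'})$. We get a nonzero homogeneous polynomial of degree less than $B_0=2^r+r^2$.

This polynomial does not vanish identically on the affine hyperplane $\sum i_h=\nu$. Hence it is nonzero at some point of this hyperplane with $i_1,\dots,i_{r-1}\in\lfloor\nu/r\rfloor+\{1,\dots,B_0\}$. All the coordinates of this point are within $rB_0$ of $\nu/r$. So they lie in $[a,b]$, unless $\nu$ is within $r^2B_0$ of $ra$ or $rb$.
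\end{proof}

We fix an integer $p>B$, sufficiently large in terms of $k$. A \emph{subdivision} of $[a,b]$ is a sequence of integers $a=a_0<\dots<a_n=b$ with $p\le a_i-a_{i-1}\le2p$. It exists whenever $b-a\ge p$. A shorter interval is left undivided.

\begin{corollary}\label{cor:polychain}
For a subdivision of $[a,b]$, the space $\sum_iA(a_{i-1},a_i)\subset L_j$ has dimension
\[
N_j(a,b):=d-1+(b-a)\big(r(d-1)-1\big),
\]
provided that $N_j(a,b)\le\dim L_j-\kappa d^2$.
\end{corollary}
\begin{proof}
An undivided interval is covered by Lemma~\ref{lem:local}(1). Otherwise, put $\ell_i=a_i-a_{i-1}$, $Y_i=\{x_{a_{i-1}},\dots,x_{a_i}\}$ and $A_i=A(a_{i-1},a_i)$. Let $\delta_1=\dim A_1$, and $\delta_i=\ell_i(r(d-1)-1)$ for $i\ge2$. Condition (C1) is clear, and (C2) is Lemma~\ref{lem:local}. To check (C3), set $x_{a_{i-1}}=0$ and apply Lemmas~\ref{lem:spread} and \ref{lem:basic}(3). Different values of $\nu$ involve different multidegrees, so the dimension in (C3) is at least $(r(\ell_i-1)-B)(d-2p-1)$. Since $\delta_i\le(r\ell_i+1)d$, this suffices when $p$ is large.

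Prolong the subdivision as far as the inequality in the statement allows, and apply Theorem~\ref{thm:chain} to the prolonged chain. Each $A_i$ increases the dimension by at most $\delta_i$, because consecutive spaces share $x_{a_{i-1}}^r\cdot V$. So each of them increases it by exactly $\delta_i$.
\end{proof}

\begin{proposition}\label{prop:span}
Let $u$ be general of degree $D-1$.
\begin{enumerate}
\item If $(k-1)D\le\frac9{10}m_0$, then $u$ is $\big((k-1)D-e\big)$-regular.
\item If $D=\lfloor m_0/2\rfloor$, then $S(u)=\g$, and $u$ is $n$-regular whenever $n(d-1)\le\lambda-m_0/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given a subdivision of $[1,D]$, let $\varphi$ be a convex piecewise linear function whose domains of linearity are the intervals $[a_{i-1},a_i]$. Replace $x_i$ with $\eta^{\varphi(i)}x_i$ and let $\eta\to0^+$. By Jensen's inequality and its equality case, $q_\nu$ becomes
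\begin{equation}\label{eq:leading}
\eta^{r\varphi(\nu/r)}\big(q_\nu^{a_{i-1},a_i}+\text{terms tending to }0\big)\qquad\text{for }a_{i-1}\le\nu/r\le a_i .
\end{equation}

(1) By \eqref{eq:leading} and Corollary~\ref{cor:polychain}, the projection of $S(u)$ to $L_k$ has dimension at least $N_k(1,D)$. For $\nu\le k-2$, the highest degree part of $G_\nu$ is $x_1^\nu/\nu!$. So the corresponding spaces $G_\nu\cdot V$ span a subspace of the kernel of this projection, of dimension at least $d+(k-2)(d-1)$. The two numbers add up to $\Delta(D)$, and Lemma~\ref{lem:wronski}(1) applies with $\beta=0$.

(2) It is enough to prove both claims for smaller values of $D$. We first fill most of $L_{k-1}\oplus L_k$. Choose the integer $\theta$, and then $D$, as large as possible subject to
\begin{align*}
N'&:=N_{k-1}\big(1,(k-1)\theta\big)\le\dim L_{k-1}-\kappa d^2,\\
N''&:=N_k\big((k-2)\theta+1,D\big)\le\dim L_k-\kappa d^2 .
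\end{align*}
Then
\begin{equation}\label{eq:sizes}
\theta\sim\frac{d^{k-2}}{(k-1)^2(k-2)},\qquad D\sim\frac{m_0}{k-1},\qquad
N'+N''=\Delta(D)-\theta+O(d)=\lambda+O(d^{k-2}).
\end{equation}
Take a subdivision of $[1,D]$ containing $(k-2)\theta+1$ and $(k-1)\theta$, and put $\nu_0=(k-1)(k-2)\theta$. The difference between the exponents in \eqref{eq:leading} for $r=k-2$ and for $r=k-1$ is
\[
\psi(\nu)=(k-2)\,\varphi\Big(\frac\nu{k-2}\Big)-(k-1)\,\varphi\Big(\frac\nu{k-1}\Big).
\]
By convexity, $\psi$ is nondecreasing on its domain. It is strictly increasing on $[\nu_0,\nu_0+1]$, where the two arguments of $\varphi$ lie in different domains of linearity. After adding a constant to $\varphi$, we may assume that $\psi(\nu_0)<0<\psi(\nu_0+1)$.

Now project $S(u)$ to $L_{k-1}\oplus L_k$. Of the two relevant parts of $G_\nu$, the one of degree $k-2$ dominates for $\nu\le\nu_0$, and the one of degree $k-1$ dominates for $\nu>\nu_0$. So the limit contains the sum from Corollary~\ref{cor:polychain} for $[1,(k-1)\theta]$ in $L_{k-1}$, and the sum for $[(k-2)\theta+1,D]$ in $L_k$. Therefore $\dim S(u)\ge N'+N''$.

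By \eqref{eq:sizes}, Lemma~\ref{lem:wronski}(1) applies with $\beta=\theta+O(d)$. Since $k\ge4$, we have $\beta\sim\theta$. Thus $u$ is $n$-regular for all $n$ up to a value satisfying
\[
n(d-1)=\Delta(D)-\beta(d-1)+O(d)=\lambda-(1+o(1))\frac{k}{(k-1)^2(k-2)}\,m_0 .
\]
The fraction is at most $2/9$, which proves the claim about regularity.

It remains to reach $S(u)=\g$. We first show that $S(u)+L_k=\g$. For this it suffices that the $G_\nu$ span the tensor algebra truncated at degree $k-2$, whose dimension $N=O(d^{k-2})$ is smaller than $D$. This algebra is spanned by products of exponentials of vectors. So there is a piecewise linear path, and by approximation a polynomial one, for which the $g(t)$ span it. For such a path, the Wronskian of the coordinates of $g$ is nonzero at some point, and we restart the path there. Then $G_0,\dots,G_{N-1}$ form a basis. They only depend on $x_1,\dots,x_{N-1}$, so the same holds for our general $u$.

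Suppose now that $S(u)\ne\g$, so that $L_k\not\subset S(u)$. Add $\eta\sum_{i=D+1}^{D+p}x_it^i$ to the path. For the $p$ largest values of $\nu$, namely $(k-1)(D+p)-p<\nu\le(k-1)(D+p)$, the new coefficient $G_\nu$ equals $\eta^{k-1}q_\nu^{D+1,D+p}$, with $r=k-1$. As the new letters vary, the corresponding spaces $G_\nu\cdot V$ span a submodule of $L_k$. By Lemma~\ref{lem:spread} and $p>B$, it is the whole of $L_k$. Letting $\eta\to0$, we see that raising the degree by $p$ strictly increases $\dim S(u)$. By \eqref{eq:sizes}, we reach $\g$ in degree $D+O(d^{k-2})\le\lfloor m_0/2\rfloor$.
\end{proof}

\subsection{Dimension and identifiability of $\PP_{d,k,m}$}

\begin{proof}[Proof of Theorem~\ref{thm:main} for polynomial paths]
Let $D_1=\lfloor 9m_0/(10(k-1))\rfloor$ and $D_2=\lfloor m_0/2\rfloor$. We check the hypotheses of Proposition~\ref{prop:reduction} for every $m\le m_0+1$.
\begin{itemize}
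\item If $m\le D_1$, take $D=m$. Since $e\le m$, we have $m+e\le(k-1)m-e$, and Proposition~\ref{prop:span}(1) applies.
\item If $D_1<m\le D_2$, take $D=m$. By Proposition~\ref{prop:span}(1) for $D_1$, a general $u$ is $n$-regular with $n\sim\frac9{10}m_0$, while $m+e\le(\frac12+o(1))m_0$.
\item If $D_2<m\le m_0+1$, take $D=D_2$. Then
\[
(m+e)(d-1)\le(m_0+1)(d-1)+D_2+d\le\lambda-m_0/2+2d\le\lambda-m_0/4,
\]
and Proposition~\ref{prop:span}(2) applies.
\end{itemize}
This gives the dimension for $m\le m_0+1$. In particular $\PP_{d,k,m_0+1}=\U_{d,k}$, which settles larger $m$.

Now assume $md+d-1\le\lambda$, and let $Z$ be the closure of the image of $\Phi$. By Proposition~\ref{prop:reduction}, $\dim(U\cap V)\le1$ for a general path. So $T_zZ\cap Vz$ has dimension at most one for $z$ in a dense open subset of $Z$. Let $z$ be general. Since $\Phi$ is generically finite, every preimage $X$ of $z$ is a general path. The signature of $X|_{[\tau,1]}$ is $z(\tau)=g(\tau)^{-1}z$. This curve lies in $Z$, and its velocity is $-u(\tau)z(\tau)$. Hence it is an integral curve of the line field $T_zZ\cap Vz$.

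It follows that two preimages $X$ and $X'$ give the same germ of curve at $z$. Projecting to $V$, we see that they parametrize the same algebraic curve. A general polynomial map $\C\to V$ is a closed embedding, because $d\ge3$. So $X'$ is the composition of $X$ with an affine automorphism of $\C$. This automorphism fixes $0$ and $1$, because $X(0)=X'(0)$ and $X(1)=X'(1)$. Hence $X'=X$.
\end{proof}

\section{Piecewise linear paths}\label{sec:pl}

We now consider paths with steps $x_1,x_2,\dots$, and we write $g_i=e^{x_1}\cdots e^{x_i}$. The role of the paths of lower degree will be played by paths in which many pairs of consecutive steps are equal.

\subsection{Preliminaries}

\begin{definition}
A \emph{marked path} is a piecewise linear path together with a vector space of measures on $[0,1]$ for each edge. Let $Q$ be the span of the tensors $\int_0^1g_{i-1}e^{tx_i}d\mu(t)$, where $\mu$ is a measure attached to the $i$-th edge. The \emph{space} of the marked path is $\Theta=Q\cdot V$. An edge is
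\begin{itemize}
\item \emph{plain}, if its measures are the multiples of the Lebesgue measure;
\item \emph{split}, if they are spanned by the Lebesgue measures of $[0,\frac12]$ and $[\frac12,1]$;
\item \emph{pointed}, if they are spanned by these two and the Dirac measure at $\frac12$;
\item \emph{full}, if all measures are allowed.
\end{itemize}
\end{definition}

If all the edges are plain, then $\Theta=U$. A split edge contributes as two equal plain steps. The space of a concatenation is $\Theta+g\cdot\Theta'$, where $g$ is the signature of the first path. When we speak about the spaces of parts of a path, we translate them in this way.

Again we fix an integer $p$, sufficiently large in terms of $k$. A \emph{piece} is a marked path with $\ell$ general steps, $p\le\ell\le2p$, whose second to last edge is split, pointed or full, and whose other edges are plain. We call the piece split, pointed or full accordingly. We also allow \emph{final} pieces, obtained from a full piece with $p$ edges by deleting the last edge.

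When we work in $\g_j$, we truncate $Q$ at degree $r$ and denote by $P$ its projection to degree $r$. We write $W$ for the span of the steps of a piece, $g$ for its signature, and $f(x)=(e^x-1)/x$.

\begin{lemma}\label{lem:piece}
The following statements hold in $\g_j$.
\begin{enumerate}
\item For every piece, the composition $Q\to P\to S^rW$ is injective. If the piece is not final, then $g^{[r]}\notin P$.
\item Consider a path with $\ell$ linearly independent steps, whose edges are plain except for at most one split edge. Then $g\notin Q$. Moreover $\dim\Theta=\ell d$ if there is no split edge, and $\dim\Theta=(\ell+1)d-1$ otherwise.
\item A pointed piece with $\ell$ edges has $\dim\Theta\ge(\ell+2)d-1-2p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vertices $z_i=x_1+\dots+x_i$ form a basis of $W$; put $z_0=0$. The element of $Q$ given by measures $\mu_i$ is sent to
\[
\frac1{r!}\sum_i\int\big((1-t)z_{i-1}+tz_i\big)^rd\mu_i(t).
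\]
Suppose that this equals $c\,z_\ell^r$, where $c=0$ if the piece is final. The coefficient of $z_{i-1}z_i^{r-1}$ shows that $\mu_i=0$ for every plain edge with $i\ge2$. The coefficient of $z_1^r$ then gives $\mu_1=0$. If the piece is not final, the coefficient of $z_\ell^r$ gives $c=0$. So the remaining measure has vanishing moments up to order $r$, and the element of $Q$ is zero. Since $g^{[r]}$ is sent to $z_\ell^r/r!$, both claims follow.

(2) Suppose that $g\in Q$, and symmetrize the parts of degree at most two. We get a measure on the path, allowed by the marking, that integrates polynomials of degree at most two like the Dirac measure at the endpoint. The vertices are affinely independent. The product of the barycentric coordinates of the two ends of an edge vanishes on the other edges and at the endpoint. Its integral on that edge is one sixth of the mass of the edge. So every edge has mass zero, while the total mass is one. This contradiction proves $g\notin Q$.

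A single plain edge has $\dim\Theta=d$, and a single split edge has $\dim\Theta=2d-1$. We claim that appending a plain edge with a new letter $x$ adds $d$ dimensions. Suppose that $f(x)\cdot w\in(g^{-1}Q)\cdot V$. The right hand side has degree at most one in $x$. Hence $x^2\cdot w=0$, that is, $w=cx$. By Lemma~\ref{lem:basic}(1) we get $cg\in Q$, so $c=0$. This proves the claim. Reversing a path only translates its space, so the same holds for prepending a plain edge. The formulas follow.

(3) The three measures on a pointed edge have linearly independent moments up to order two. By the proof of (1), $Q$ has one more dimension than for the split piece. By Lemma~\ref{lem:basic}(1), this adds at least $d-\ell$ dimensions to $\Theta$.
\end{proof}

We define the \emph{weight} of a piece with $\ell$ edges to be $(\ell+1)d-1$ if it is split, and $(\ell+2)d-1-2p$ if it is pointed. The weight of a full or final piece is the dimension of its space in $\g$. In all cases the weight is at most $(\ell+k)d$.

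\subsection{Paths with straight vertices}

\begin{proposition}\label{prop:approx}
There are positive integers $c_0,c_1$, depending only on $k$, with the following property. Consider a concatenation of pieces of total weight $\omega\ge(1-\eps/2)\lambda$. Assume that full pieces occur only among the last $d$ pieces, and that only the last piece may be final. Then its space $\Theta\subset\g$ satisfies
\[
\dim\Theta\ge\min\{\omega-c_0,\ \lambda-c_1d^{k-2}\}.
\]
\end{proposition}
\begin{proof}
First we work in $\g_j$ with pieces $\Pi_1,\dots,\Pi_n$, which we assume to be split or pointed if $j=k-1$. Let $\Theta_i$, $P_i$, $W_i$ be the untranslated data of $\Pi_i$, and let $\mathbf g_i$ be its signature. Let $\pi\colon\g_j\to L_j$ be the projection.

If we dilate a path by a factor tending to infinity, its space tends to the span of the highest degree components of its elements. So $\Theta_i$ tends to $P_i\cdot V\oplus O_i$, where $O_i$ is graded and lies in degrees less than $j$. By Lemmas~\ref{lem:piece}(1) and \ref{lem:basic}(1), $\Theta_i\cap\ker\pi$ only involves the letters of $\Pi_i$. Hence so does $O_i$, and $\dim O_i=O(1)$. Define
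\[
A_1=P_1\cdot V,\qquad A_i=P_i\cdot V+\pi(\mathbf g_{i-1}\cdot O_i)\quad\text{for }i\ge2 .
\]
We claim that $O_i+P_i\cdot V+\sum_{l>i}A_l$ is contained in a limit of spaces of paths marked like $\Pi_i\cdots\Pi_n$. This is clear for $i=n$. If it holds for $i$, then
\[
\Theta_{i-1}+\mathbf g_{i-1}\cdot O_i+P_i\cdot V+\sum_{l>i}A_l
\]
is contained in such a limit for $\Pi_{i-1}\cdots\Pi_n$, because $L_j$ is central. Dilating once more gives the claim for $i-1$. In particular, $\sum_iA_i$ is contained in a limit of spaces of the whole concatenation.

Let $Y_i$ consist of the letters of $\Pi_{i-1}$ and $\Pi_i$. Let $\delta_i$ be the weight of $\Pi_i$, decreased by $\dim O_1$ when $i=1$. We check that this is a chain. Condition (C1) is clear, and so is (C2) for $i=1$. For $i\ge2$, it suffices to show that the map $P_i\cdot V\oplus O_i\to L_j/\rho_iA_{i-1}$ is injective. Let $a\in P_i\cdot V$ and $o=o_1+\dots+o_r\in O_i$, with $o_h\in L_h(W_i)$, and suppose that
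\[
a+\sum_{h=1}^r\mathbf g_{i-1}^{[j-h]}\cdot o_h\in\rho_iA_{i-1}.
\]
We separate the degrees in the letters of $\Pi_i$. The element $a$ has components only in degrees $r$ and $j$. The elements of $\rho_iA_{i-1}$ have components only in degrees $0$ and $1$, and the latter lie in $P_{i-1}\cdot W_i$. We now use Lemma~\ref{lem:basic}(1) in each degree.
\begin{itemize}
\item In degree $1$ we get $o_1=0$, because $\mathbf g_{i-1}^{[r]}\notin P_{i-1}$.
\item In degree $1<h<r$ we get $o_h=0$, because $\mathbf g_{i-1}^{[j-h]}\ne0$.
\item In degree $r$ we have $\mathbf g_{i-1}^{[1]}\cdot o_r=-o_r\cdot\mathbf g_{i-1}^{[1]}$, so $o_r\in P_i$. Lie elements of degree $r\ge2$ vanish in $S^rW_i$, so $o_r=0$ by Lemma~\ref{lem:piece}(1).
\end{itemize}
Then $a=0$ as well, and (C2) holds.

For (C3), let $x_1,\dots,x_\ell$ be the letters of $\Pi_i$. For $h\ge r$, the element of $P_i$ given by the Lebesgue measure on the $h$-th edge involves only $x_1,\dots,x_h$. Its component of multidegree $x_{h-r+1}\cdots x_h$ is one half of this word. By triangularity and Lemma~\ref{lem:basic}(3), the dimension in (C3) is at least $(\ell-r+1)(d-4p)$. For large $p$, this is at least $(1-\eps)(\ell+k)d$.

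Now cut the given path after the longest initial run of pieces with weight $\omega'\le\dim L_{k-1}-\kappa d^2$. This run has $O(d^{k-2})$ pieces, so they are all split or pointed. Moreover $\omega'=\dim L_{k-1}-O(d^2)$. By Theorem~\ref{thm:chain} with $j=k-1$, the space of the run has dimension at least $\omega'-O(1)$ modulo $L_k$. We keep this run fixed and degenerate the remaining pieces as above, with $j=k$. By Theorem~\ref{thm:chain}, they contribute a subspace of $L_k$ of dimension at least
\[
\min\{\omega-\omega'-O(1),\ \dim L_k-\kappa d^2\}.
\]
Adding the two bounds concludes the proof.
\end{proof}

From now on, assume that $|md-\lambda|\le2d$. Write $m=n(p+1)+b+p-1$ with $0\le b\le p$, so that $n\sim m_0/(p+1)$. Let $\Pi$ be the concatenation of $n$ split pieces and one final piece, where the first split piece has $p+b$ edges and the others have $p$. Let $\Theta^+$ be its space, and let $\Theta^0\subset\Theta^+$ be the space obtained by making the last edge plain. Thus $\Theta^0$ is the space \eqref{eq:U} of a path with $m$ steps and $n$ straight vertices.

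The error $c_0$ in Proposition~\ref{prop:approx} does not depend on the path. We can remove it, because a single relation would be repeated along a longer path.

\begin{lemma}\label{lem:direct}
The sum of the spaces of the pieces of $\Pi$ is direct. In particular, $\dim\Theta^0=md-n$.
\end{lemma}
\begin{proof}
Let $\Pi^*$ consist of $n+1$ split pieces followed by $c_0+1$ full pieces, all with $p$ edges. Its weight is the sum of the dimensions of the spaces of its pieces, and it equals $\lambda-n+O(d)$. Since $n$ has order $d^{k-1}$, this is less than $\lambda-c_1d^{k-2}$. By Proposition~\ref{prop:approx}, at most $c_0$ pieces of $\Pi^*$ have a space that meets the sum of the previous ones nontrivially.

We can place $\Pi$ inside $\Pi^*$ in $c_0+1$ ways, by aligning its last edge with a full edge. In each case, every measure allowed in $\Pi$ is also allowed in $\Pi^*$. If the space of a piece of $\Pi$ met the sum of the previous ones nontrivially, the same would happen for $c_0+1$ different pieces of $\Pi^*$. This proves the first claim. The second follows from Lemma~\ref{lem:piece}(2).
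\end{proof}

Let $\hat g_i$ be the signature of $\Pi$ up to the midpoint of its $i$-th split edge.

\begin{proposition}\label{prop:rado}
Let $H$ be a subspace with $\Theta^0\subset H\subset\Theta^+$. For general $w_1,\dots,w_n\in V$,
\[
\dim\big(H+\langle\hat g_1\cdot w_1,\dots,\hat g_n\cdot w_n\rangle\big)=\min\{\dim H+n,\ \lambda\}.
\]
\end{proposition}
\begin{proof}
For $I\subset\{1,\dots,n\}$, let $R_I=\sum_{i\in I}\hat g_i\cdot V$. By Rado's theorem on independent transversals, in its defect form (\cite{Rado}, \cite[Section 11.2]{Oxley}), the left hand side equals
\[
\min_I\big(\dim(H+R_I)+n-|I|\big).
\]
We have to show that every term is at least $\min\{\dim H+n,\lambda\}$. This is clear for $I=\emptyset$. Otherwise, $\Theta^++R_I$ is the space of the path obtained from $\Pi$ by making the pieces in $I$ pointed. By Lemma~\ref{lem:direct}, its weight is $\dim\Theta^++|I|(d-2p)$. Proposition~\ref{prop:approx} gives
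\[
\dim(\Theta^++R_I)\ge\min\{\dim\Theta^++|I|,\ \lambda-c_1d^{k-2}\}.
\]
If the minimum is the first number, then $R_I$ has dimension at least $|I|$ modulo $\Theta^+$, hence modulo $H$, and we are done. If it is the second, then $\dim(H+R_I)\ge\lambda-c_1d^{k-2}-kd$. So we are done unless $n-|I|<c_1d^{k-2}+kd$.

In this last case we prove that $\Theta^0+R_I=\g$. Remove the final piece and the $c_1d^{k-2}$ pieces before it. The remaining path has weight at least $\lambda-O(d^{k-1})+(1-o(1))nd>\lambda+c_0$. By Proposition~\ref{prop:approx}, its space has codimension at most $c_1d^{k-2}$. As the letters of a piece vary, its spaces span $\g$: setting $x_k=0$ shows that the span contains every $(e^{x_1}\cdots e^{x_{k-1}})\cdot V$. So each general piece that we put back increases the dimension, until we reach $\g$.
\end{proof}

\subsection{Dimension and identifiability of $\LL_{d,k,m}$}

\begin{proof}[Proof of Theorem~\ref{thm:main} for piecewise linear paths]
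We keep the notation above. Replace the $i$-th split edge $x$ of $\Pi$ with the two steps
\[
s_ix+\eta w_i\qquad\text{and}\qquad(1-s_i)x-\eta w_i .
\]
This gives a family of paths with $m$ steps. For $\eta=0$ their signature does not depend on the $s_i$. If $g$ is the signature up to the beginning of this edge, then its contribution to the derivative in $\eta$ at $\eta=0$ is
\[
g\Big(\frac1{s_i}\int_0^{s_i}e^{tx}dt-\frac1{1-s_i}\int_{s_i}^1e^{tx}dt\Big)\cdot w_i .
\]
The derivative of this expression at $s_i=\frac12$ is congruent to $4\hat g_i\cdot w_i$ modulo $\Theta^0$. It is the limit, as $\eta\to0$, of the vector of $U$ given by $\eta^{-1}\partial/\partial s_i$. So, with all $s_i=\frac12$, the limit of $U$ contains $\Theta^0$ and all the $\hat g_i\cdot w_i$.

By Proposition~\ref{prop:rado} with $H=\Theta^0$ and by Lemma~\ref{lem:direct}, a general path has $\dim U=\min\{md,\lambda\}$. This applies to $m=m_0$ and to $m=m_0+1$. An injective differential stays injective when we delete steps at one end, and a surjective one stays surjective when we add steps. So the dimension formula holds for every $m$.

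Now let $m$ be the largest integer with $md+d-1\le\lambda$. Let $x$ be the last step, let $z\in V$ be general, and consider
\[
E_1=g_m\cdot V,\qquad E_2=(g_m\,\C[x])\cdot z .
\]
These spaces have dimensions $d$ and $k$. We claim that a general path satisfies
\begin{equation}\label{eq:ends}
U\cap E_1=\langle g_m\cdot x\rangle,\qquad U\cap E_2=\langle(g_mf(-x))\cdot z\rangle .
\end{equation}
The right hand sides are contained in $U$. For the path $\Pi$ we have $E_i\subset\Theta^+$. If we prove \eqref{eq:ends} with $\Theta^0$ in place of $U$, then Proposition~\ref{prop:rado} with $H=\Theta^0+E_i$ gives $\dim(U+E_i)\ge md+\dim E_i-1$ for a general path, and the claim follows.

By Lemma~\ref{lem:direct}, we can compute $\Theta^0\cap E_i$ inside the final piece. Let $Q$ and $g$ refer to its first $p-2$ edges. After a translation, we have to intersect $(g^{-1}Q)\cdot V+f(x)\cdot V$ with $e^x\cdot V$ and with $\C[x]\cdot z$.

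If $e^x\cdot w-f(x)\cdot w'\in(g^{-1}Q)\cdot V$, then its parts of degree two and three in $x$ vanish. As $k\ge4$, this gives $w/2\equiv w'/6$ and $w/6\equiv w'/24$ modulo $x$. So $w\in\langle x\rangle$. If $\chi(x)\cdot z$ lies in the second intersection, then Lemma~\ref{lem:basic}(1) gives $\chi(x)-cf(x)\in g^{-1}Q$ for some scalar $c$. This difference does not involve $x$, so it is a constant. It is zero, because $g\notin Q$. Since $f(x)=e^xf(-x)$, this proves \eqref{eq:ends}.

The equalities \eqref{eq:ends} are preserved when we delete initial steps, so they also hold for all smaller $m$. We now prove that $\Phi$ is generically injective, by induction on $m$. Two preimages of a general point of the image are general paths with the same $g_m$ and the same $U$. Let $x$ and $x'$ be their last steps. Since $g_m\cdot x'\in U\cap E_1$, we have $x'=cx$ for a scalar $c$. Then $(g_mf(-cx))\cdot z\in U\cap E_2$, so $f(-cx)$ is proportional to $f(-x)$ modulo $x^k$. Hence $c=1$. We cancel the last step and conclude by induction.
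\end{proof}

In both sections, the error of order $d^2$ in Theorem~\ref{thm:chain} is absorbed by a margin of order $m_0\sim d^{k-1}/k$. For $k=3$ these two quantities are comparable, and our argument does not apply. We also use $d\ge d_0(k)$ to keep the letters of neighbouring summands linearly independent. This suggests the following problem.

\begin{question}
Is there a version of Theorem~\ref{thm:chain} for fixed $d$ and large $k$ that applies to polynomial paths?
\end{question}

\appendix
\section{Proof of Theorem~\ref{thm:chain}}\label{app}

Fix a chain, and put $Z_i=A_1+\dots+A_i$. By (C1), $\dim A_i=O(d)$. The main step is to show that one unexpected relation forces the sum to contain almost all of a submodule. In \cite{BC} a similar conclusion is reached by exchanging summands. We differentiate the relation instead, using the fact that each variable occurs in at most two summands.

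\begin{lemma}\label{lem:key}
Let $J\subset L_j$ be a submodule, and let $c<i\le c+3$. Suppose that
\[
F=(J+Z_c)\cap(A_{c+1}+\dots+A_i)
\]
is not contained in $J+I_c$. Then there is a submodule $J'\supsetneq J$ such that
\[
\dim(J'+Z_c)\le\dim(J+Z_c)+O(d^2).
\]
\end{lemma}
\begin{proof}
We divide the coordinates of the letters into three groups of variables. Let $v$ be the coordinates of $Y_c\cap Y_{c+1}$, let $x$ be the other coordinates of $Y_1\cup\dots\cup Y_c$, and let $y$ be the other coordinates of $Y_{c+1}\cup\dots\cup Y_i$. We work over the field $\C(x,v,y)$. The space $Z=J+Z_c$ is defined over $\C(x,v)$. The space $T=A_{c+1}+\dots+A_i$ is defined over $\C(v,y)$, and $\dim T=O(d)$.

Let $f_1,\dots,f_s$ be a basis of $F$. Let $S$ be the span of all their partial derivatives $\partial^\alpha f_b$ with respect to the variables $x$. Then $F\subset S\subset T$. Since $S$ is stable under these derivatives, its reduced echelon basis does not depend on $x$. So $S$ is defined over $\C(v,y)$.

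Order the pairs $(\alpha,b)$ by a graded monomial order on $\alpha$, and then by $b$. The vectors $\partial^\alpha f_b$ that are not in the span of the earlier ones form a basis of $S$. If $\partial^\alpha f_b$ is in the span of the earlier ones, then differentiating shows that the same holds for every $\partial^{\alpha+\alpha'}f_b$. Hence the set $\Lambda$ of the multi-indices that occur in this basis is closed under decreasing the entries. Moreover $|\Lambda|\le\dim T$.

Choose generators of $Z$ consisting of a constant basis of $J$ and, for each $l\le c$, a basis of $A_l$ that depends only on $Y_l$. Let $Z'$ be the span of their derivatives $\partial^\alpha$ with $\alpha\in\Lambda$. It is defined over $\C(x,v)$, and it contains $S$ by the Leibniz rule. A nonzero $\alpha$ involves a coordinate of some letter, and this letter belongs to at most two of the sets $Y_l$. So $\partial^\alpha$ kills all but $O(d)$ generators, and
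\[
\dim Z'\le\dim Z+|\Lambda|\cdot O(d)=\dim Z+O(d^2).
\]

Now fix general values of $x$ and $v$. For general $x'$ and $y$, we have
\[
F(x',v,y)\subset S(v,y)\subset Z'(x,v).
\]
So $Z'(x,v)$ contains the span $H$ of all these spaces $F(x',v,y)$. Write $V=V_0\oplus V_1$, with $V_0=\langle Y_c\cap Y_{c+1}\rangle$. By equivariance, $H$ is stable under the elements of $\GL(V)$ that are the identity on $V_0$. By continuity, it is stable under all the endomorphisms of $V$ with this property.

By hypothesis, there is $f\in H$ with $f\notin J+I_c$. Since we can rescale $V_1$, the component $f_0$ of $f$ in $L_j(V_1)$ belongs to $H$. As $f-f_0\in I_c$, we have $f_0\notin J$. The image of $f_0$ under an element of $\GL(V)$ depends only on the restriction of that element to $V_1$. Hence $H$ contains the submodule generated by $f_0$. We take $J'$ to be the sum of $J$ and this submodule. Then $J'+Z_c\subset Z'$.
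\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
If $\dim Z_i-\dim Z_{i-1}\ge\delta_i$ for every $i$, there is nothing to prove. Suppose that this fails for some $i$. By (C2), there is $a_i\in A_i\cap Z_{i-1}$ that is not in $\rho_iA_{i-1}$. Write $a_1+\dots+a_i=0$ with $a_l\in A_l$, and put
\[
f_c=a_{c+1}+\dots+a_i\in Z_c\qquad\text{for }c\in\{i-3,i-2\}.
\]
The elements of $A_{i-2}$ have degree at least $r\ge2$ in $Y_{i-2}$, which is disjoint from $Y_i$. So $\rho_iA_{i-2}=0$, and
\[
\rho_if_{i-3}=\rho_if_{i-2}=a_i+\rho_ia_{i-1}\ne0 .
\]
A multidegree occurring in this vector involves at most one basis vector outside $Y_i$. The sets $Y_{i-3}\cap Y_{i-2}$ and $Y_{i-2}\cap Y_{i-1}$ are disjoint from each other and from $Y_i$. So this multidegree avoids one of them, and $f_c\notin I_c$ for one of the two values of $c$. By Lemma~\ref{lem:key} with $J=0$, there is a nonzero submodule $J_0$ such that
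\[
\dim(J_0+Z_n)\le\dim Z_n+O(d^2).
\]

Next we define submodules $J_0\subset J_1\subset\dots\subset J_n$. To obtain $J_i$, we start from $J=J_{i-1}$. As long as $(J+Z_{i-1})\cap A_i\not\subset J+I_{i-1}$, we enlarge $J$ by Lemma~\ref{lem:key} with $c=i-1$. By Lemma~\ref{lem:basic}(2), there are at most $j!$ enlargements in total. Therefore
\begin{equation}\label{eq:cost}
\dim(J_n+Z_n)\le\dim Z_n+O(d^2).
\end{equation}

Suppose that $J_n\ne L_j$. By construction and by (C3),
\[
\dim(J_i+Z_i)\ge\dim(J_i+Z_{i-1})+(1-\eps)\delta_i\ge\dim(J_{i-1}+Z_{i-1})+(1-\eps)\delta_i
\]
for every $i$. Summing these inequalities and using Lemma~\ref{lem:basic}(2), we get
\[
\dim L_j\ge\dim J_0+(1-\eps)\sum_i\delta_i>\big(2\eps+(1-\eps)^2\big)\dim L_j>\dim L_j,
\]
a contradiction. Hence $J_n=L_j$, and \eqref{eq:cost} gives $\dim Z_n\ge\dim L_j-O(d^2)$.
\end{proof}

\begin{thebibliography}{CGM19}

\bibitem[{\AA}dl88]{Adl} B.~{\AA}dlandsvik. Varieties with an extremal number of degenerate higher secant varieties. \emph{J. Reine Angew. Math.} 392:16--26, 1988.

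\bibitem[ABR18]{ABR} A.~Agrachev, D.~Barilari and L.~Rizzi. Curvature: a variational approach. \emph{Mem. Amer. Math. Soc.} 256, 2018.

\bibitem[AFS19]{AFS} C.~Am\'endola, P.~Friz and B.~Sturmfels. Varieties of signature tensors. \emph{Forum Math. Sigma} 7:e10, 2019.

\bibitem[ALS26]{ALS} C.~Am\'endola, F.~Lotter and L.~Schmitz. Signature varieties of splines. arXiv:2602.13011, 2026.

\bibitem[BC23]{BC} A.~T.~Blomenhofer and A.~Casarotti. Nondefectivity of invariant secant varieties. arXiv:2312.12335, 2023.

\bibitem[BC25]{BC2} A.~T.~Blomenhofer and A.~Casarotti. On defectivity of joins, reducible secants and Fr\"oberg's conjecture. arXiv:2509.10443, 2025.

\bibitem[Bru70]{Bru} P.~Brunovsk\'y. A classification of linear controllable systems. \emph{Kybernetika} 6:173--188, 1970.

\bibitem[Che58]{Chen} K.-T.~Chen. Integration of paths -- a faithful representation of paths by noncommutative formal power series. \emph{Trans. Amer. Math. Soc.} 89:395--407, 1958.

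\bibitem[CGM19]{CGM} L.~Colmenarejo, F.~Galuppi and M.~Micha{\l}ek. Toric geometry of path signature varieties. arXiv:1903.03779, 2019.

\bibitem[Eis05]{Eis} D.~Eisenbud. \emph{The geometry of syzygies}. Springer, 2005.

\bibitem[LP26]{LP} F.~Lotter and R.~Prei{\ss}. Piecewise symmetric tensors. arXiv:2607.04712, 2026.

\bibitem[Nen17]{Nen} G.~Nenashev. A note on Fr\"oberg's conjecture for forms of equal degrees. \emph{C. R. Math. Acad. Sci. Paris} 355:272--276, 2017.

\bibitem[Oxl11]{Oxley} J.~Oxley. \emph{Matroid theory}. Second edition, Oxford University Press, 2011.

\bibitem[PSS19]{PSS} M.~Pfeffer, A.~Seigal and B.~Sturmfels. Learning paths from signature tensors. \emph{SIAM J. Matrix Anal. Appl.} 40:394--416, 2019.

\bibitem[Rad42]{Rado} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13:83--89, 1942.

\bibitem[Reu93]{Reu} C.~Reutenauer. \emph{Free Lie algebras}. Oxford University Press, 1993.

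\bibitem[Sch25]{Schmitz} L.~Schmitz. An efficient algorithm for path recovery from signature tensors. arXiv:2512.14218, 2025.

\end{thebibliography}
\end{document}
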